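\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\keywords{Riesz transforms, harmonic oscillator, mixed norm spaces,
Muckenhoupt weights, maximal function, stopping time.}

\subjclass[2020]{Primary: 42C10. Secondary: 42B20, 42B25, 42B35}

\begin{document}

\title[Mixed norms and the harmonic oscillator]
{A direct proof of the mixed norm inequality for the Riesz transform
of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the weighted mixed norm inequality of
Ciaurri and Roncal for the Riesz transform of the harmonic oscillator.
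It follows from an unweighted bound for the associated bilinear form by
two maximal functions of the radial variable. That bound is obtained by
a stopping time on annuli and an integration by parts along rays. We use
no Laguerre expansions, no boundedness theorem for singular integrals,
and no extrapolation or transference.
\end{abstract}

\maketitle

\section{Introduction}

Consider on $\R^n$, $n\ge 2$, the harmonic oscillator $H=-\Delta+|x|^2$.
Its eigenvalues are $n+2m$, $m=0,1,\dots$, and each eigenspace is spanned
both by products of Hermite functions and by products of Laguerre
functions with solid spherical harmonics. The Riesz transform
\[
Rf=|(\nabla+x)H^{-1/2}f|
\]
does not depend on the choice of basis. Our aim is a simple proof of its
boundedness on the weighted spaces of functions which are $L^p$ in the
radius and $L^2$ on spheres.

Riesz transforms for Hermite expansions go back to S. Thangavelu, see
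\cite{Th}. K. Stempak and J. L. Torrea \cite{ST} showed that they are
Calder\'on--Zygmund operators, and hence bounded on $L^p(\R^n,w)$ for
$w\in A_p(\R^n)$. The mixed norm inequality is due to \'O. Ciaurri and
L. Roncal \cite[Theorem 2.1]{CR}. They expand in spherical harmonics,
estimate two families of Laguerre kernels uniformly in the order, and
then apply weighted Calder\'on--Zygmund theory and extrapolation.

A shorter route was found by P. Boggarapu and S. Thangavelu, see
\cite{BT1} and \cite[Section 4]{BT2}. They regard a weight on the
half-line as a radial $A_p(\R^n)$ weight and transfer the inequality of
\cite{ST} to mixed norms by an idea of J. L. Rubio de Francia \cite{RdF},
which combines an average over rotations with the Marcinkiewicz--Zygmund
theorem. Such a transfer can also be made by extrapolation in the radius,
see J. Duoandikoetxea and O. Oruetxebarria \cite{DO}. These deductions are
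brief, but they start from the weighted inequality in $\R^n$. Behind it lie
the size and smoothness estimates of the kernel and the weighted theorem
for general Calder\'on--Zygmund operators.

We keep only one of the kernel estimates, the bound for the gradient,
and prove it in a few lines. From it we go directly to the inequality
\begin{equation}\label{eq:intro}
|\langle(\nabla+x)H^{-1/2}f,g\rangle|
\le C\int_0^\infty \M f(r)\,\M g(r)\,r^{n-1}\,dr,
\end{equation}
where $\M f$ is the one-dimensional maximal function of
$r\mapsto\|f(r\,\cdot)\|_{L^2(\Sp)}$. H\"older's inequality then gives all
exponents and all weights at once. Thus the weighted singular integral
theorem, the comparison of weight classes and the transfer step all
disappear. We need no weak type estimate for $R$, no good-$\lambda$ or
sharp function inequality, and no dyadic grids. We quote only Mehler's
formula, the total mass of the Poisson kernel, and the classical theorems
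on the maximal function in one dimension. The vector-valued inequalities
for Laguerre expansions, which are the tools of \cite{CR}, are bypassed
rather than reproved.

The Euclidean analogue of \eqref{eq:intro} is a known consequence of the
sparse bounds of A. K. Lerner \cite{Le1}; see \cite{Le2} for a recent
one-sided version. Our recursion follows M. T. Lacey \cite{La} and, more
closely, A. Culiuc, F. Di Plinio and Y. Ou \cite{CDO} and their work with
J. M. Conde-Alonso \cite{CCDO}. From the last two papers we take the idea
of applying a Calder\'on--Zygmund decomposition to $f$ and $g$
simultaneously. What we add is to run it in the radius alone, on the
connected components of a level set. The maximal functions are then
controlled at the endpoints of each stopping interval, and one integration
by parts estimates the interaction of an annulus with its whole complement
(Lemma~\ref{lem:annulus}). Consequently the intervals need not be enlarged
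and the kernel need not be split into scales.

\section{The Riesz transform for $H$ on mixed norm spaces}
\label{sec:results}

Put $\delta=\nabla+x$, so that $H=\delta^*\delta+n$. For a finite linear
combination $\varphi$ of eigenfunctions,
\[
\|\delta\varphi\|_2^2=\langle (H-n)\varphi,\varphi\rangle
\le\|H^{1/2}\varphi\|_2^2,
\]
where the norm and the inner product are those of $L^2(\R^n,dx)$. Hence
\[
T=\delta H^{-1/2}
\]
is a contraction from $L^2(\R^n)$ into $L^2(\R^n;\C^n)$, and $Rf=|Tf|$.

We write $x=rx'$ with $r\in\R_+=(0,\infty)$ and $x'\in\Sp$. Then
$dx=d\mu(r)\,d\sigma(x')$, where $d\mu(r)=r^{n-1}\,dr$ and $\sigma$ is the
surface measure. For a scalar or vector-valued function $f$, let
\[
Nf(r)=\Big(\int_{\Sp}|f(rx')|^2\,d\sigma(x')\Big)^{1/2}.
\]
The mixed norm space $L^{p,2}(w)=L^{p,2}(\R^n,w(r)r^{n-1}\,dr\,d\sigma)$
has the norm
\[
\|f\|_{L^{p,2}(w)}=\|Nf\|_{L^p(\R_+,w\,d\mu)}.
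\]

By an interval we mean a set $(\alpha,\beta)$ with
$0\le\alpha<\beta<\infty$. For $1<p<\infty$ and $p'=p/(p-1)$, a weight $w$
on $\R_+$ belongs to $A_p^{n/2-1}$ when
\[
[w]_p=\sup_I\Big(\frac1{\mu(I)}\int_I w\,d\mu\Big)
\Big(\frac1{\mu(I)}\int_I w^{1-p'}\,d\mu\Big)^{p-1}<\infty,
\]
the supremum being over all intervals. In that case
$w^{1-p'}\in A_{p'}^{n/2-1}$, directly from the definition.

Here is the theorem of Ciaurri and Roncal.

\begin{thm}\label{th:main}
For $n\ge2$, $1<p<\infty$ and any weight $w\in A_p^{n/2-1}$, there is a
constant $C$, determined by $n$, $p$ and $[w]_p$, such that
\[
\|Rf\|_{L^{p,2}(w)}\le C\|f\|_{L^{p,2}(w)},\qquad f\in L^{p,2}(w).
\]
\end{thm}

For $f\notin L^2(\R^n)$, the function $Tf$ is defined by continuous
extension. Section~\ref{sec:bilinear} establishes \eqref{eq:intro}. The
weight and the exponent appear only in Section~\ref{sec:proof}, where the
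theorem is deduced.

\section{A bilinear inequality for the Riesz transform}
\label{sec:bilinear}

For $F\ge0$ on $\R_+$ and for $f$ on $\R^n$, define
\[
MF(r)=\sup_{I\ni r}\frac1{\mu(I)}\int_I F\,d\mu,\qquad \M f=M(Nf).
\]
The sets $\{MF>\lambda\}$ are open. By enlarging intervals slightly, we
see that $MF(r)$ also bounds the average of $F$ over any interval having
$r$ as an endpoint. The substitution $s=r^n/n$ preserves intervals and
turns $\mu$ into Lebesgue measure. So $M$ is the usual uncentered maximal
operator of the half-line, and
\begin{equation}\label{eq:HL}
F\le MF\quad\text{a.e.},\qquad
\mu(\{MF>\lambda\})\le\frac2\lambda\int_0^\infty F\,d\mu.
\end{equation}

Notation. In this section $C$ stands for constants depending only on $n$.
We denote by $L^2_c$ the square integrable functions on $\R^n$ with
bounded support, with values in $\C$ or $\C^n$ as the pairing requires.
For $E\subset\R_+$, the function $f_E$ equals $f$ where $|x|\in E$ and is
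zero elsewhere.

\begin{thm}\label{th:bilinear}
For $f,g\in L^2_c$,
\[
|\langle Tf,g\rangle|\le C\int_0^\infty \M f\,\M g\,d\mu.
\]
\end{thm}

The proof rests on two propositions about the truncated operators
\[
T_\eps=\frac1{\sqrt\pi}\int_\eps^\infty\delta e^{-tH}\,t^{-1/2}\,dt,
\qquad\eps>0.
\]
The estimate in the first one is essentially that of \cite{ST}.

\begin{prop}\label{prop:kernel}
Each $T_\eps$ is a contraction on $L^2$, and $T_\eps\to T$ strongly as
$\eps\to0$. On $L^2_c$, the operator $T_\eps$ is given by a kernel
$K_\eps\in C^1(\R^n\times\R^n;\R^n)$ with
\begin{equation}\label{eq:gradient}
|\nabla_{x,y}K_\eps(x,y)|\le \frac{C}{|x-y|^{n+1}}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:step}
Let $\eps>0$ and $f,g\in L^2_c$. Every interval $I$ contains an open set
$\Omega$ such that $\mu(\Omega)\le\mu(I)/2$ and
\[
|\langle T_\eps f_I,g_I\rangle|
\le C\int_{I\setminus\Omega}\M f\,\M g\,d\mu
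+\sum_J|\langle T_\eps f_J,g_J\rangle|,
\]
where $J$ runs over the connected components of $\Omega$.
\end{prop}

Theorem~\ref{th:bilinear} follows by iteration. Choose an interval
$\Omega_0$ with $f=f_{\Omega_0}$ and $g=g_{\Omega_0}$ a.e. Given
$\Omega_k$, apply Proposition~\ref{prop:step} to each of its components,
and let $\Omega_{k+1}$ be the union of the resulting sets. Then
$\mu(\Omega_k)\le2^{-k}\mu(\Omega_0)$ and
\[
|\langle T_\eps f,g\rangle|
\le C\int_{\Omega_0\setminus\Omega_k}\M f\,\M g\,d\mu
+\sum_J|\langle T_\eps f_J,g_J\rangle|,
\]
with $J$ running over the components of $\Omega_k$. By the Cauchy--Schwarz
inequality the sum is at most $\|f_{\Omega_k}\|_2\|g_{\Omega_k}\|_2$, which
tends to zero. It remains to let $k\to\infty$ and then $\eps\to0$.

\subsection{Proof of Proposition \ref{prop:kernel}}

By the spectral theorem, $T_\eps=Tm(\eps H)$ with
$m(\lambda)=\pi^{-1/2}\int_\lambda^\infty e^{-s}s^{-1/2}\,ds$. Since
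$0\le m\le1$ and $m(0+)=1$, the first two assertions hold.

Set $a=(\coth t)^{1/2}>1$, $u=a(x-y)$ and $v=(x+y)/a$. Mehler's formula
(see \cite{Th}) gives the kernel of $e^{-tH}$ as
\[
G_t(x,y)=(2\pi\sinh2t)^{-n/2}e^{-(|u|^2+|v|^2)/4}.
\]
From $\nabla_xG_t=-\frac12(au+v/a)G_t$ and $x=\frac12(u/a+av)$ we get
\[
\delta_xG_t=\tfrac12(a-a^{-1})(2\pi\sinh2t)^{-n/2}\,
(v-u)e^{-(|u|^2+|v|^2)/4}.
\]
The function $(v-u)e^{-(|u|^2+|v|^2)/4}$ and its gradient in $(u,v)$ are
bounded by $Ce^{-|u|^2/8}$, and passing to derivatives in $(x,y)$ costs a
factor at most $Ca$. As $a^2-1\le1/t\le a^2$ and $\sinh2t\ge2t$, it
follows that
\[
|\delta_xG_t|+|\nabla_{x,y}\delta_xG_t|
\le Ct^{-1-n/2}e^{-|x-y|^2/(8t)}.
\]
Therefore $K_\eps=\pi^{-1/2}\int_\eps^\infty\delta_xG_t\,t^{-1/2}\,dt$ is
of class $C^1$, it is the kernel of $T_\eps$ by Fubini's theorem, and
\[
|\nabla_{x,y}K_\eps(x,y)|
\le C\int_0^\infty t^{-(n+3)/2}e^{-|x-y|^2/(8t)}\,dt
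=\frac{C}{|x-y|^{n+1}}.
\]
This proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:step}}

We first integrate the bound \eqref{eq:gradient} over spheres. For
$\rho<r$, the Poisson kernel of the ball of radius $r$ has mass one, that
is,
\[
\int_{\Sp}\frac{r^{n-2}(r^2-\rho^2)}{|rx'-\rho y'|^n}\,d\sigma(x')
=\sigma(\Sp).
\]
Moreover, $|rx'-\rho y'|$ is at least $|r-\rho|$, and it is symmetric both
in $(r,\rho)$ and in $(x',y')$. So, for $r\ne\rho$, the integral of
$|rx'-\rho y'|^{-n-1}$ in either $x'$ or $y'$ is at most $Ck(r,\rho)$,
where
\[
k(r,\rho)=\frac1{\max(r,\rho)^{n-1}(r-\rho)^2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sphere}
\int_{\Sp}\int_{\Sp}
\frac{|\varphi(x')|\,|\psi(y')|}{|rx'-\rho y'|^{n+1}}
\,d\sigma(x')\,d\sigma(y')
\le Ck(r,\rho)\|\varphi\|_{L^2(\sigma)}\|\psi\|_{L^2(\sigma)}.
\end{equation}

The next lemma is the main step.

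\begin{lem}\label{lem:annulus}
Let $J\subset I$ be intervals, and let $b,h\in L^2_c$ satisfy $b=b_J$,
$h=h_{I\setminus J}$ and
\[
\int_J b(\rho y')\,d\mu(\rho)=0\quad\text{for a.e. }y'\in\Sp.
\]
Suppose that $\M b(z)\le\lambda$ and $\M h(z)\le\lambda$ at each endpoint
$z$ of $J$ that lies in $I$. Then
\[
|\langle T_\eps b,h\rangle|\le C\lambda^2\mu(J).
\]
The same is true with $T_\eps^*$ in place of $T_\eps$.
\end{lem}

\begin{proof}
Write $J=(\alpha,\beta)$. Splitting $h$ in two, we may assume that
$h=h_D$, where $D$ is a component of $I\setminus\overline J$. Let $z\in I$
be the common endpoint of $D$ and $J$. The primitive
\[
B(\rho,y')=\int_z^\rho b(sy')\,d\mu(s),\qquad\alpha\le\rho\le\beta,
\]
vanishes at both ends of $J$. By Minkowski's inequality and
$\M b(z)\le\lambda$,
\begin{equation}\label{eq:inside}
\|B(\rho,\cdot)\|_{L^2(\sigma)}\le\Big|\int_z^\rho Nb\,d\mu\Big|
\le\lambda\beta^{n-1}|\rho-z|.
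\end{equation}
Integration by parts along each ray gives
\[
T_\eps b(x)=-\int_J\int_{\Sp}
\frac{\partial}{\partial\rho}\big[K_\eps(x,\rho y')\big]\,
B(\rho,y')\,d\sigma(y')\,d\rho.
\]
Hence, by \eqref{eq:gradient} and \eqref{eq:sphere},
\begin{equation}\label{eq:parts}
|\langle T_\eps b,h\rangle|\le C\int_J\|B(\rho,\cdot)\|_{L^2(\sigma)}
\int_Dk(r,\rho)Nh(r)\,d\mu(r)\,d\rho.
\end{equation}

Fix $\rho\in J$. The function $k(r,\rho)$ decreases as $r\in D$ moves away
from $z$. Thus each nonempty set $\{r\in D:k(r,\rho)>t\}$ is an interval
with endpoint $z$, on which the average of $Nh$ is at most $\lambda$.
Integrating in $t>0$, we obtain
\begin{equation}\label{eq:outside}
\int_Dk(r,\rho)Nh(r)\,d\mu(r)\le\lambda\int_Dk(r,\rho)\,d\mu(r)
\le\lambda\int_D\frac{dr}{(r-\rho)^2}\le\frac{\lambda}{|\rho-z|}.
\end{equation}
When \eqref{eq:inside} and \eqref{eq:outside} are inserted in
\eqref{eq:parts}, the factors $|\rho-z|$ cancel, and
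\[
|\langle T_\eps b,h\rangle|\le C\lambda^2\beta^{n-1}(\beta-\alpha)
\le C\lambda^2(\beta^n-\alpha^n)=Cn\lambda^2\mu(J).
\]
The argument applies equally to $T_\eps^*$, because \eqref{eq:gradient} is
symmetric in $x$ and $y$.
\end{proof}

We can now prove Proposition~\ref{prop:step}. Replacing $f$ and $g$ by
$f_I$ and $g_I$ does not increase their maximal functions, so we assume
$f=f_I$ and $g=g_I$. If one of them is zero, take $\Omega=\emptyset$.
Otherwise, normalize so that $Nf$ and $Ng$ have $\mu$-average $1$ on $I$,
and set
\[
\Omega=\{r\in I:\M f(r)>8\ \text{ or }\ \M g(r)>8\}.
\]
This set is open, and $\mu(\Omega)\le\mu(I)/2$ by \eqref{eq:HL}. With $J$
running over its components, define
\[
\Lambda(\varphi,\psi)=\langle T_\eps\varphi,\psi\rangle
-\sum_J\langle T_\eps\varphi_J,\psi_J\rangle.
\]
Since $T_\eps$ is a contraction,
$|\Lambda(\varphi,\psi)|\le2\|\varphi\|_2\|\psi\|_2$. We have
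$\M f\,\M g\ge1$ on $I$ and $\mu(I\setminus\Omega)\ge\mu(I)/2$, so it is
enough to show that
\begin{equation}\label{eq:goal}
|\Lambda(f,g)|\le C\mu(I).
\end{equation}

Every component $J$ has at least one endpoint in $I$, because $J\ne I$.
Any such endpoint $z$ lies outside $\Omega$, and so
\begin{equation}\label{eq:endpoint}
\M f(z)\le8,\qquad\M g(z)\le8.
\end{equation}
In particular, the averages of $Nf$ and $Ng$ over $J$ are at most $8$. Put
\[
\tilde f(rx')=
\begin{cases}
\dfrac1{\mu(J)}\displaystyle\int_Jf(sx')\,d\mu(s),& r\in J,\\[10pt]
f(rx'),& r\notin\Omega,
\end{cases}
\]
and define $\tilde g$ likewise. Minkowski's inequality on $\Omega$, and
\eqref{eq:HL} on $I\setminus\Omega$, give
\begin{equation}\label{eq:good}
N\tilde f\le8\chi_I,\qquad N\tilde g\le8\chi_I\qquad\text{a.e.}
\end{equation}

Let $b=f-\tilde f$ and $c=g-\tilde g$. Then $b=\sum_Jb_J$ and
$c=\sum_Jc_J$ in $L^2$, and each $b_J$ and $c_J$ has $\mu$-mean zero along
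almost every ray. By the definition and the continuity of $\Lambda$,
\begin{align*}
\Lambda(f,g)&=\Lambda(\tilde f,\tilde g)+\Lambda(b,g)+\Lambda(\tilde f,c)\\
&=\Lambda(\tilde f,\tilde g)
+\sum_J\langle T_\eps b_J,g_{I\setminus J}\rangle
+\sum_J\langle\tilde f_{I\setminus J},T_\eps^*c_J\rangle.
\end{align*}
The first term is at most $128\mu(I)$ in absolute value, by
\eqref{eq:good}. By \eqref{eq:endpoint} and \eqref{eq:good}, the functions
$\M b$, $\M c$, $\M g$ and $\M\tilde f$ are at most $16$ at every endpoint
of $J$ lying in $I$. So Lemma~\ref{lem:annulus}, with $\lambda=16$, bounds
each term of the two sums by $C\mu(J)$. Summing over $J$ gives
\eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

In the variable $s=r^n/n$, the class $A_p^{n/2-1}$ is the ordinary $A_p$
class of the half-line. Muckenhoupt's maximal theorem \cite{Mu} therefore
says that $M$ is bounded on $L^p(w\,d\mu)$ and on
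$L^{p'}(w^{1-p'}d\mu)$, with norms controlled by $p$ and $[w]_p$. For
$f,g\in L^2_c$, Theorem~\ref{th:bilinear} and H\"older's inequality give
\begin{align*}
|\langle Tf,g\rangle|
&\le C\|\M f\|_{L^p(w\,d\mu)}\|\M g\|_{L^{p'}(w^{1-p'}d\mu)}\\
&\le C\|f\|_{L^{p,2}(w)}\|g\|_{L^{p',2}(w^{1-p'})}.
\end{align*}

We finish by duality and density. Let $F=N(Tf)$, let $E_k$ be the set of
$r<k$ where $0<F(r)<k$ and $w(r)<k$, and take
$g(x)=(F^{p-2}w\chi_{E_k})(|x|)\,Tf(x)$. Then $g\in L^2_c$ and
\[
\langle Tf,g\rangle=\|g\|_{L^{p',2}(w^{1-p'})}^{p'}
=\int_{E_k}F^pw\,d\mu<\infty.
\]
Hence $(\int_{E_k}F^pw\,d\mu)^{1/p}\le C\|f\|_{L^{p,2}(w)}$, and letting
$k\to\infty$ proves the theorem for $f\in L^2_c$.

For a general $f\in L^{p,2}(w)$, the truncations
$f_{\{r<k\,:\,Nf(r)<k\}}$ belong to $L^2_c$. They converge to $f$ in
$L^{p,2}(w)$, and also in $L^2$ when $f\in L^2$. So $T$ has a unique
bounded extension to $L^{p,2}(w)$, which agrees with the original operator
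on $L^2\cap L^{p,2}(w)$ and satisfies the stated inequality. \qed

\end{document}
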